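\documentclass{amsart}
\title[Scaling invariance of the generalized pentagram map]{A short proof of the scaling invariance of the generalized pentagram map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\RP{\mathbb{RP}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\SL{\mathrm{SL}}
\def\D{\mathcal D}

\begin{document}
\begin{abstract}
We give a short proof of Mar\'i Beffa's theorem that the pentagram map of Khesin and Soloviev on $\RP^n$ commutes with a scaling of the projective invariants. The linear map that matches alternate vertices of a polygon with those of the scaled polygon also matches consecutive vertices of their images, and the theorem follows on applying it to one linear relation. The argument is the same in odd and even dimensions, and it is valid wherever the map is defined.
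\end{abstract}
\maketitle

\section{Introduction}
The shortest diagonals of a convex plane polygon cut out a smaller polygon with the same number of sides. The passage from the first polygon to the second is Schwartz's pentagram map \cite{S}. Ovsienko, Schwartz and Tabachnikov \cite{OST} proved that it is completely integrable on projective classes of twisted polygons. Their integrals come from a symmetry: the map preserves the monodromy and commutes with a scaling of the projective invariants, so it also preserves the conjugacy class of the monodromy of every scaled polygon.

Khesin and Soloviev \cite{KS} extended the map to $\RP^n$, using hyperplanes through alternate vertices in place of diagonals. They showed that a scaling symmetry would yield a Lax representation, and they verified the symmetry for $n\le 6$. Mar\'i Beffa \cite{M} found the correct scaling for even $n$ and proved the invariance for all $n$. Her proof expresses the new invariants by Cramer's rule and finds the degree of each determinant by recursive column reduction, with separate arguments according to the parity of $n$ and of the column. Related computations appear in \cite{KS2, FM}.

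The simplest earlier proof we know is due to Izosimov \cite{I}, and its main step has a short treatment in Izosimov and Khesin \cite{IK}; see \cite{HI, W} for extensions of the method. There a polygon is encoded by a difference operator $\D$, defined up to multiplication on both sides by scalar sequences, and $\D$ is split into its even and odd parts $\D_\pm$. On generic polygons the pentagram map is shown to be equivalent to the correspondence
\begin{equation}\label{refac}
\tilde\D_+\D_-=\tilde\D_-\D_+,
\end{equation}
which is unchanged when $\D_-$ and $\tilde\D_-$ are multiplied by the same constant. A change of gauge then takes this symmetry to the scaling of \cite{KS, M}.

In this paper we prove the theorem without deriving any equation for the map on the invariants. We compare a polygon directly with the scaled polygon, and we write down a linear map that takes $n+2$ consecutive vertices of the image of the first to those of the image of the second. The invariants are the coefficients of the linear relation among these vertices, so we can read off how they change. Two ingredients are borrowed. The formula (\ref{W}) for the new vertices is in \cite{M}, and in the two-sided form used here it is in \cite{I}. The observation that $n+2$ consecutive new vertices are combinations of only $n+1$ old ones is from \cite[Section 2]{I} and \cite[Section 2]{IK}, where it underlies (\ref{refac}). What we add is the linear map of Lemma \ref{key}, and the rule (\ref{rule}) that allows it to handle both parities of $n$ with no change of gauge.

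Section 2 recalls the invariants and the map, with proofs of the facts we use. Section 3 proves the theorem and deduces the Lax representation. We close with a comparison with the earlier proofs.

\section{Background and preliminary results}
Throughout, $n\ge2$ and, as in \cite{M}, $N$ is coprime to $n+1$.

\subsection{Twisted polygons and their invariants}\label{inv}
A {\it twisted $N$-gon} is a sequence $x=(x_k)_{k\in\Z}$ in $\RP^n$, together with a monodromy $M\in\SL(n+1,\R)$ such that $x_{k+N}=M\cdot x_k$. A {\it lift} of $x$ is a sequence of vectors $V_k\in\R^{n+1}$ representing $x_k$, with $V_{k+N}=MV_k$. A sequence of vectors is {\it non-degenerate} if any $n+1$ consecutive terms form a basis, and a polygon is non-degenerate if its lifts are. In that case each lift satisfies a unique recurrence
\begin{equation}\label{rec}
\sum_{i=0}^{n+1}a_k^iV_{k+i}=0,\qquad a_k^{n+1}=-1,
\end{equation}
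whose coefficients are $N$-periodic in $k$. The frames $\rho_k=(V_k,\dots,V_{k+n})$ then satisfy $\det\rho_{k+1}=(-1)^na_k^0\det\rho_k$. We call the lift {\it normalized} if $\det\rho_k$ does not depend on $k$, that is, if $a_k^0=(-1)^n$ for all $k$.

A normalized lift exists and is unique up to a constant factor. Indeed, given one lift $V_k$, the others are $\mu_kV_k$ with $\mu_k\ne0$ and $N$-periodic, and the condition on $\mu$ is $\mu_{k+n+1}/\mu_k=\det\rho_k/\det\rho_{k+1}$. This has exactly one solution for each value of $\mu_0$, because $n+1$ generates $\Z/N\Z$ and the right-hand sides have product $1$ over a period.

The coefficients $a_k^1,\dots,a_k^n$ of a normalized lift are the {\it invariants} of $x$. (In \cite{KS, M} the constant $\det\rho_k$ is taken to be $1$, which gives the same invariants.) They determine $x$ up to a projective transformation. They can also be prescribed to be any $N$-periodic sequences: solve (\ref{rec}), with $a_k^0=(-1)^n$, starting from a basis $V_0,\dots,V_n$, and take $M=\rho_N\rho_0^{-1}$.

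\subsection{The generalized pentagram map}
Let $P_r$ be the projective span of the $n$ alternate vertices $x_{r-n+1},x_{r-n+3},\dots,x_{r+n-1}$. The {\it generalized pentagram map} is given by
\begin{equation}\label{T}
T(x)_k=P_{k+1}\cap P_{k+2}\cap\dots\cap P_{k+n}.
\end{equation}
This is the map of \cite{KS, M} up to a shift of the index $k$, which commutes with the scalings. We call a non-degenerate polygon $x$ {\it admissible} if each $P_r$ is a hyperplane, each intersection (\ref{T}) is a point, and $T(x)$ is non-degenerate. These conditions just say that $T(x)$, taken with the monodromy $M$, exists and has invariants.

Let $V$ be a normalized lift of $x$. Separating the odd and even terms of (\ref{rec}) gives two expressions for the same vector,
\begin{equation}\label{W}
W_k=\sum_{i\ \mathrm{odd}}a_k^iV_{k+i}=-\sum_{i\ \mathrm{even}}a_k^iV_{k+i}.
\end{equation}
Here and in all sums below, $0\le i\le n+1$. Note that $W_{k+N}=MW_k$.

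\begin{proposition}\label{lift}
A non-degenerate polygon $x$ is admissible if and only if the sequence $W$ is non-degenerate. In that case $W$ is a lift of $T(x)$.
\end{proposition}
\begin{proof}
Let $\Pi_r$ be the span of $V_{r-n+1},V_{r-n+3},\dots,V_{r+n-1}$. If $k+1\le r\le k+n$, this list of indices starts at or before $k+1$ and ends at or after $k+n$, so it contains all the integers of its own parity in $[k,k+n+1]$. One of the two sums in (\ref{W}) therefore lies in $\Pi_r$, and
\begin{equation}\label{incidence}
W_k\in\Pi_{k+1}\cap\dots\cap\Pi_{k+n}.
\end{equation}

Suppose that $x$ is admissible. The second sum in (\ref{W}) expands $W_k$ in the basis $V_k,V_{k+2},\dots,V_{k+2n-2}$ of $\Pi_{k+n-1}$, with first coefficient $\pm1$. Hence $W_k\neq0$, and by (\ref{incidence}) $W$ is a lift of the non-degenerate polygon $T(x)$.

Suppose that $W$ is non-degenerate. By (\ref{incidence}), $\Pi_r$ contains $W_{r-n},\dots,W_{r-1}$. It is therefore the hyperplane they span, and $W_r\notin\Pi_r$. For $k<r<k+n$ we have $W_r\in\Pi_{r+1}\cap\dots\cap\Pi_{k+n}$, so cutting this subspace by $\Pi_r$ lowers its dimension. Thus the intersection in (\ref{incidence}) is the line through $W_k$, and $x$ is admissible.
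\end{proof}

\section{Invariance under scaling}
\subsection{The main theorem}
The scaling of \cite{KS, M} with parameter $t>0$ is $a_k^i\to\chi_ia_k^i$, $i=1,\dots,n$, where
\begin{equation}\label{scaling}
\begin{aligned}
\chi_{2\ell}&=1, &\quad \chi_{2\ell+1}&=t &\quad&\text{if } n=2s+1,\\
\chi_{2\ell}&=t^{\ell/s}, & \chi_{2\ell+1}&=t^{-1+\ell/s} &&\text{if } n=2s.
\end{aligned}
\end{equation}
We use these formulas for all $\ell\ge0$. In both cases they give
\begin{equation}\label{rule}
\chi_0=\chi_{n+1}=1,\qquad \chi_{i+j}=\chi_i\chi_j\quad\text{whenever $i+j$ is odd}.
\end{equation}
What follows holds for any nonzero numbers $\chi_i$ that satisfy (\ref{rule}). In particular $t$ (for odd $n$) or $t^{1/s}$ (for even $n$) may be negative.

Let $x$ be an admissible polygon with invariants $a_k^i$, and let $x'$ be a non-degenerate polygon with invariants $\chi_ia_k^i$. Let $V$, $V'$ be normalized lifts, and let $W$, $W'$ be the corresponding sequences (\ref{W}). Since $\chi_0=\chi_{n+1}=1$, the recurrence (\ref{rec}) for $V'$ has coefficients $\chi_ia_k^i$ for all $i=0,\dots,n+1$.

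\begin{lemma}\label{key}
For each $k$ there is a linear map $g_k:\R^{n+1}\to\R^{n+1}$ such that
\begin{align}
g_kV_{k+m}&=\chi_mV'_{k+m}, & m&=1,3,\dots,2n+1,\label{gV}\\
g_kW_{k+j}&=\chi_jW'_{k+j}, & j&=0,1,\dots,n+1.\label{gW}
\end{align}
\end{lemma}
\begin{proof}
Using the first sum in (\ref{W}) when $j$ is even and the second when $j$ is odd, we have
\[
W_{k+j}=(-1)^j\sum_{i:\ i+j\ \mathrm{odd}}a_{k+j}^iV_{k+i+j},\qquad j=0,\dots,n+1.
\]
Only the $n+1$ vectors $V_{k+1},V_{k+3},\dots,V_{k+2n+1}$ occur on the right. Their span contains the basis $W_k,\dots,W_{k+n}$, so they form a basis too, and we can define $g_k$ by (\ref{gV}). Then, by (\ref{rule}),
\[
g_kW_{k+j}=(-1)^j\sum_{i:\ i+j\ \mathrm{odd}}\chi_j\chi_i\,a_{k+j}^iV'_{k+i+j}=\chi_jW'_{k+j}.\qedhere
\]
\end{proof}

\begin{theorem}[Mar\'i Beffa]\label{main}
For every $n\ge2$, the generalized pentagram map on $\RP^n$ commutes with the scaling {\rm(\ref{scaling})}. That is, if $x$ is admissible and $T(x)$ has invariants $b_k^j$, then $x'$ is admissible and $T(x')$ has invariants $\chi_jb_k^j$.
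\end{theorem}
\begin{proof}
By Proposition \ref{lift}, $T(x)$ has a normalized lift $\lambda_kW_k$, with $\lambda_k\ne0$ and $N$-periodic. Its recurrence is
\[
\sum_{j=0}^{n+1}b_k^j\,\lambda_{k+j}W_{k+j}=0,\qquad b_k^0=(-1)^n,\quad b_k^{n+1}=-1.
\]
Applying $g_k$ we get
\begin{equation}\label{new}
\sum_{j=0}^{n+1}\chi_jb_k^j\,\lambda_{k+j}W'_{k+j}=0,\qquad \chi_0b_k^0=(-1)^n,\quad \chi_{n+1}b_k^{n+1}=-1.
\end{equation}
As the first and last coefficients are nonzero, the span of $W'_k,\dots,W'_{k+n}$ does not depend on $k$. By (\ref{gW}) this span is the image of $g_k$, so by (\ref{gV}) it contains $V'_{k+1}$ for every $k$, and it is all of $\R^{n+1}$. Proposition \ref{lift} now shows that $x'$ is admissible and that $\lambda_kW'_k$ is a lift of $T(x')$. Equation (\ref{new}) says that this lift is normalized and that the invariants of $T(x')$ are $\chi_jb_k^j$.
\end{proof}

\subsection{The Lax representation}
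The spectral parameter is now introduced as in \cite{KS, M}. Let $\rho'_k$ and $\tilde\rho'_k$ be the frames of the lifts $V'_k$ and $\lambda_kW'_k$, and put
\[
K_k(t)=(\rho'_k)^{-1}\rho'_{k+1},\qquad
\tilde K_k(t)=(\tilde\rho'_k)^{-1}\tilde\rho'_{k+1},\qquad
Q_k(t)=(\rho'_k)^{-1}\tilde\rho'_k.
\]
These matrices are $N$-periodic in $k$, and $K_k(t)$ is the companion matrix with last column $((-1)^n,\chi_1a_k^1,\dots,\chi_na_k^n)^T$. By Theorem \ref{main}, $\tilde K_k(t)$ is the same matrix with each $a_k^i$ replaced by its image $b_k^i$ under $T$. Hence the identity
\[
\tilde K_k(t)=Q_k(t)^{-1}K_k(t)Q_{k+1}(t)
\]
is a Lax representation of $T$, and the spectrum of $K_0(t)\cdots K_{N-1}(t)$ is preserved for every $t$. No periodic gauge removes the parameter, because the trace of this product, as a polynomial in the invariants, contains the term $t^Na_0^na_1^n\cdots a_{N-1}^n$.

\section{Discussion}
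The proof in \cite{M} finds the degree of each factor in a formula for $b_k^j$, including the normalizing factors $\lambda_k$. Here neither $b_k^j$ nor $\lambda_k$ is computed, and the same $\lambda_k$ serve for $x$ and for $x'$.

To reach Theorem \ref{main} through \cite{I, IK}, one passes to operators modulo gauge and proves that a generic polygon and its image satisfy (\ref{refac}). One then needs the converse, to recognize the rescaled solution of (\ref{refac}) as a polygon and its image. Finally one returns to the normalization $a_k^0=(-1)^n$, $a_k^{n+1}=-1$, which rescaling $\D_-$ destroys when $n$ is even. Lemma \ref{key} takes the place of these steps. It needs no general position assumption, since the one basis it uses is forced by admissibility, and it shows that the domain of $T$ is itself invariant under the scaling. The operator method also yields an invariant Poisson structure, which ours does not.

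Finally, (\ref{rule}) explains why the two scalings in (\ref{scaling}) look so different. Its second condition says that $\chi_{2\ell}=q^\ell$ and $\chi_{2\ell+1}=pq^\ell$, where $p=\chi_1$ and $q=\chi_2$. For positive $p$ and $q$, the condition $\chi_{n+1}=1$ then reads $q=1$ if $n=2s+1$, and $pq^s=1$ if $n=2s$. The two scalings are therefore exactly the positive solutions of (\ref{rule}).

\end{document}
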